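\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\Db}{\mathsf D^{\mathrm b}}

\begin{document}

\title[The Betti quasi-polynomials of a module and its dual]{The Betti quasi-polynomials of a module and its dual: reciprocity and classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Betti numbers of a module $M$ of finite complete intersection dimension are eventually given by a quasi-polynomial $q_M$. Briggs, McCormick and Pollitz proved that $q_M$ and $q_{M^*}$ have the same leading term. We determine all pairs $(q_M,q_{M^*})$, in every complexity, up to a positive scalar. Besides the known constraints there is exactly one further equation and one further inequality. Both come from a reciprocity law for $\Ext(M,N)$ and $\Tor(M^*,N)$. This law also answers the question of Briggs, McCormick and Pollitz on the leading terms of the lengths of $\Ext^n(M,N)$ and $\Ext^n(N,M)$ over a Gorenstein ring.
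\end{abstract}

\maketitle

\section{Introduction}

Let $(B,\m,k)$ be a commutative noetherian local ring. Write $\Db(B)$ for the derived category of complexes with finitely generated total homology, and put $M^*=\RHom_B(M,B)$. An object $M\in\Db(B)$ has \emph{finite CI-dimension} \cite{AGP,SW} if there is a flat local map $B\to B'=A/(f_1,\dots,f_c)$, with $A$ local and $f_1,\dots,f_c$ an $A$-regular sequence, such that $M\otimes_BB'$ is perfect over $A$. Over a complete intersection this holds for every $M$.

A \emph{quasi-polynomial} is a function $\mathbb Z\to\mathbb Q$ given by one polynomial on the even integers and one on the odd integers. We set $\deg 0=-1$. Suppose that $M$ has finite CI-dimension. By Gulliksen's theorem \cite{Gu}, the Betti numbers
\[
\beta_n(M)=\dim_k\Ext^n_B(M,k)=\dim_k\Tor_n^B(M,k)
\]
agree for $n\gg0$ with a quasi-polynomial $q_M$. The \emph{complexity} of $M$ is $1+\deg q_M$. More generally, we write $q_{M,N}$ for the quasi-polynomial that gives the length $\ell\Ext_B^n(M,N)$ for $n\gg0$, when there is one.

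\subsection*{Previous results}
Avramov \cite{Av} and Avramov, Gasharov and Peeva \cite{AGP} showed that the even and odd polynomials of $q_M$ have the same leading term. In complexity $r\ge2$, the differences $\beta_{n+1}(M)-\beta_n(M)$ are eventually positive and of order $n^{r-2}$ \cite{AGP}. For a fixed ring, the difference between the two polynomials is studied in \cite{ASY}.

Avramov and Buchweitz \cite{AB} proved that $q_M$ and $q_{M^*}$ have the same degree. They also proved that $q_{M,N}$ and $q_{N,M}$ have the same degree over a complete intersection; see also \cite{LP}.

The strongest previous comparison of $q_M$ with $q_{M^*}$ that we know is due to Briggs, McCormick and Pollitz \cite[Theorem 3.6, Corollary 3.10]{BMP}: \emph{the leading terms of $q_M$ and $q_{M^*}$ agree}. As they note, this can also be deduced from \cite{EPS}. They give an example in which the lower terms differ. They also ask how the leading terms of $q_{M,N}$ and $q_{N,M}$ are related when $B=A/(f_1,\dots,f_c)$ is Gorenstein and both $M$ and $N$ are perfect over $A$ \cite[Question 3.14]{BMP}.

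\subsection*{New results}
Let $\cQ_r$ be the space of quasi-polynomials of degree less than $r$, with $\cQ_r=0$ for $r\le0$. The \emph{top coefficients} of an element of $\cQ_r$ are its two coefficients of $n^{r-1}$. Let $\cQ_r^{>}$ and $\cQ_r^{\ge}$ be the subsets on which both top coefficients are positive, respectively nonnegative. Put $\cQ_r^\ge=0$ for $r\le 0$.

For $r\ge1$, each $q\in\cQ_r$ has a unique expansion
\begin{equation}\label{expand}
q(n)=\sum_{j=0}^{r-1}\bigl(a_j+(-1)^nb_j\bigr)\frac{(n+r/2)^{r-1-j}}{(r-1-j)!}.
\end{equation}
We set $a_j=b_j=0$ for $j\ge r$.

\begin{main}\label{A}
Let $r\ge1$, and let $q,q^*\in\cQ_r$ have coefficients $a_j,b_j$ and $a_j^*,b_j^*$ in \eqref{expand}. The following are equivalent.
\begin{enumerate}
\item[(i)] There are a local ring $B$, an object $M\in\Db(B)$ of finite CI-dimension and complexity $r$, and an integer $m>0$, with $q_M=mq$ and $q_{M^*}=mq^*$.
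\item[(ii)] For every field $k$, statement \textup{(i)} holds with $M$ a finitely generated module over $B=k[x_1,\dots,x_r]/(x_1^s,\dots,x_r^s)$ for some $s$.
\item[(iii)] The coefficients satisfy
\begin{gather}
b_0=b_0^*=0\quad\text{and}\quad a_0>2|b_1|,\tag{A1}\\
a_0^*=a_0,\tag{A2}\\
b_1^*=(-1)^{r-1}b_1,\tag{A3}\\
a_1+a_1^*\ \ge\ 2\,\bigl|b_2^*-(-1)^rb_2\bigr|.\tag{A4}
\end{gather}
\end{enumerate}
\end{main}

The necessity of (A1) restates the results of \cite{Av,AGP} above, and that of (A2) is the theorem of \cite{BMP}. The new assertions are the equation (A3), the inequality (A4), and the sufficiency of the four conditions. As in Boij--S\"oderberg theory, the classification is up to a scalar. We do not determine the least possible $m$ or $s$.

Over a Gorenstein ring of dimension $d$, the number $\beta_n(M^*)$ is the Bass number $\mu^{n+d}(M)$. So Theorem~\ref{A} also classifies the pairs formed by the Betti and the Bass quasi-polynomial of $M$.

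The new relations come from the case $N=k$ of the following reciprocity law. No hypothesis is made on the ring or on the CI-dimension of $N$.

\begin{main}\label{B}
Let $M,N\in\Db(B)$. Assume that $M$ has finite CI-dimension and that $\Ext^n_B(M,N)$ has finite length for $n\gg0$. Put $r=1+\deg q_{M,N}$. Then there is $\tau\in\cQ_{r-1}^{\ge}$ such that, for $n\gg0$,
\[
\ell\Tor_n^B(M^*,N)=(-1)^{r-1}q_{M,N}(-n-r)+\tau(n)+\tau(n+1).
\]
\end{main}

In particular,
\begin{equation}\label{recip}
q_{M^*}(n)=(-1)^{r-1}q_M(-n-r)+\tau(n)+\tau(n+1).
\end{equation}
For instance, \cite[Example 3.8]{BMP} is the module $M=B/\m^2$ over $B=k[x,y]/(x^3,y^3)$. There
\[
q_M(n)=\tfrac32(n+1)-\tfrac14-\tfrac14(-1)^n,\qquad
q_{M^*}(n)=\tfrac32(n+1)+\tfrac14+\tfrac14(-1)^n.
\]
The lower terms differ, but \eqref{recip} holds with $\tau=0$. In Section~\ref{defect} we compute $a_1+a_1^*$ and bound the degree of $\tau$ using the cohomological jump loci of \cite{BMP}.

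Our third result answers \cite[Question 3.14]{BMP}. It needs finite CI-dimension for only one of the two objects.

\begin{main}\label{C}
Let $B$ be Gorenstein of dimension $d$, and let $M,N\in\Db(B)$, at least one of them of finite CI-dimension. Assume that $\Ext_B^n(M,N)$ has finite length for $n\gg0$. Then so does $\Ext_B^n(N,M)$, and the quasi-polynomials $q_{M,N}$ and $q_{N,M}$ exist and have the same degree $r-1$. There is $\tau\in\cQ^\ge_{r-1}$ with
\[
q_{N,M}(n+d)=(-1)^{r-1}q_{M,N}(-n-r)+\tau(n)+\tau(n+1).
\]
In particular, the even and odd top coefficients of $q_{N,M}$ equal those of $q_{M,N}$ if $d+r$ is even. They are those of $q_{M,N}$ interchanged if $d+r$ is odd.
\end{main}

Examples~\ref{swap} and~\ref{nonGor} show that the interchange does occur and that the Gorenstein hypothesis cannot be dropped.

\subsection*{Sources of the methods}
Theorem~\ref{B} is proved by counting lengths in a local cohomology spectral sequence. This is modelled on the functional equations for Poincar\'e series in group cohomology \cite{BC,Gr,GL}. The passage between resolutions and graded matrix factorizations is that of \cite{Sh,Ei,BW}. The realization argument uses the pure resolutions and vector bundles of Eisenbud and Schreyer \cite{ES}.

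Throughout, $T$ is the shift operator $(Tu)(n)=u(n+1)$. Gradings of dg modules are cohomological.

\section{A length formula}\label{length}

Let $S=B[\chi_1,\dots,\chi_c]$ with $\deg\chi_i=2$, and let $H^p_\chi$ denote local cohomology with respect to $(\chi_1,\dots,\chi_c)$. Let $E$ be a finitely generated graded $S$-module with $\ell E^n<\infty$ for $n\gg0$. Write $h_E$ for the quasi-polynomial that gives these lengths.

We recall some standard facts; see \cite[Chapters 14 and 17]{BS}. For large $n_0$, the truncation $\widetilde E=E^{\ge n_0}$ is killed by a power of $\m$. Every artinian local ring is a quotient of an artinian Gorenstein local ring. So $\widetilde E$ is a finitely generated module over $S_0=B_0[\chi_1,\dots,\chi_c]$ for some artinian Gorenstein $B_0$. The map $H_\chi^p(\widetilde E)\to H_\chi^p(E)$ is bijective in degrees $\ll0$. By graded local duality, $H_\chi^p(\widetilde E)$ is the graded Matlis dual of
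\begin{equation}\label{dual}
\Ext^{c-p}_{S_0}(\widetilde E,S_0(-2c)).
\end{equation}
This module has dimension at most $p$, with equality only if $\widetilde E$ has an associated prime of dimension $p$. This gives (L1) below. Statement (L2) is Grothendieck vanishing, and (L3) is the Grothendieck--Serre formula for the even and odd parts of $\widetilde E$.

\begin{enumerate}
\item[(L1)] For each graded subquotient $Z$ of $H^p_\chi(E)$, the function $\ell Z^n$ agrees for $n\ll0$ with an element of $\cQ_p$. For $Z=H^p_\chi(E)$ we denote this element by $h_E^p$. If $\widetilde E$ has no associated prime of dimension $p$, then $h^p_E\in\cQ_{p-1}$.
\item[(L2)] If $h_E\in\cQ_r$ with $r\ge 0$, then $h_E^p=0$ for $p>r$.
\item[(L3)] $h_E=\sum_p(-1)^{p-1}h^p_E$.
\end{enumerate}

Let $\check C=(S\to\bigoplus_iS_{\chi_i}\to\dots\to S_{\chi_1\cdots\chi_c})$ be the \v Cech complex, in positions $0,\dots,c$. For a dg $S$-module $X$, let $\Gamma X$ be the total complex of $\check C\otimes_SX$. The functor $\Gamma$ preserves quasi-isomorphisms.

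\begin{proposition}\label{core}
Let $X$ be a dg $S$-module such that $E=H(X)$ is finitely generated and $\ell E^n<\infty$ for $n\gg0$. Let $r\ge0$ be any integer with $h_E\in\cQ_r$. Then, for $n\gg0$,
\[
\ell H^{-n}(\Gamma X)=(-1)^{r-1}h_E(-n-r)+\tau(n)+\tau(n+1),
\]
where $\tau\in\cQ^\ge_{r-1}$ has the following property. If $v$ is an integer such that $h^p_E\in\cQ_v$ for all $p\le r-2$, then
\begin{equation}\label{tau}
\tau(n)\equiv h_E^{r-1}(1-r-n)\pmod{\cQ_v}.
\end{equation}
In particular, \eqref{tau} always holds with $v=r-2$.
\end{proposition}

\begin{proof}
The finite filtration of $\Gamma X$ by \v Cech degree gives a convergent spectral sequence
\[
\mathsf E_2^{p,j}=H^p_\chi(E)^j\ \Longrightarrow\ H^{p+j}(\Gamma X).
\]
Its differentials $d_s$ are $S$-linear and raise $p$ by $s$. For $n\gg0$, let $g(n)$ be the sum of the lengths of the images of all differentials $d_s$, $s\ge2$, that start in total degree $-n$. Each differential removes the length of its image from both its source and its target. Hence
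\begin{equation}\label{count}
\ell H^{-n}(\Gamma X)=\sum_{p=0}^rh_E^p(-n-p)-g(n)-g(n+1)\qquad(n\gg0).
\end{equation}

In degrees $\ll0$ the columns $p>r$ vanish, by (L2). So only differentials starting in columns $p\le r-2$ contribute to $g$. The image of $d_s$ on column $p$ is, up to a shift, a graded subquotient of $H_\chi^p(E)$. By (L1), $g$ agrees for $n\gg0$ with a quasi-polynomial, which we again call $g$. It satisfies
\[
0\le g(n)\le\sum_{p\le r-2}h_E^p(-n-p)\qquad(n\gg0).
\]

By (L3),
\[
(-1)^{r-1}h_E(-n-r)=\sum_{p=0}^r(-1)^{r-p}h_E^p(-n-r).
\]
Subtract this from \eqref{count}. The terms with $p=r$ cancel. For $p<r$ put
\[
\theta_p(n)=\sum_{j=p}^{r-1}(-1)^{j-p}h^p_E(-n-j).
\]
Telescoping gives
\[
\theta_p(n)+\theta_p(n+1)=h_E^p(-n-p)-(-1)^{r-p}h_E^p(-n-r).
\]
So the length formula holds with $\tau=\sum_{p<r}\theta_p-g$, which lies in $\cQ_{r-1}$.

Now $\theta_{r-1}(n)=h^{r-1}_E(1-r-n)$. Under the hypothesis on $v$, both $g$ and the other $\theta_p$ lie in $\cQ_v$. This proves \eqref{tau}. By (L1) we may always take $v=r-2$. Since $h_E^{r-1}(1-r-n)$ is a length for $n\gg0$, the top coefficients of $\tau$ are nonnegative.
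\end{proof}

We also need a second description of $\Gamma X$. Put $I=H^c_\chi(S)$. This is the free $B$-module on the monomials in the $\chi_i$ with all exponents negative. The exact sequence $0\to\check C^0\to\dots\to\check C^c\to I\to0$ consists of graded free $B$-modules, so it splits over $B$. Suppose that the graded module underlying $X$ has the form $S\otimes_BV$. Then the sequence stays exact after applying $-\otimes_SX$, and we obtain a quasi-isomorphism
\begin{equation}\label{top}
\Gamma X\simeq(I\otimes_SX)[-c].
\end{equation}

\section{Proofs of Theorems \ref{B} and \ref{C}}\label{BC}

Call a dg $S$-module $U$ a \emph{model} for $M\in\Db(B)$ if
\begin{itemize}
\item $U$ is free of finite rank as a graded $S$-module,
\item $H(U)$ is bounded, and
\item the graded dual $F=\Hom_B(U,B)$ is a free resolution of $M$.
\end{itemize}

\begin{lemma}\label{model}
Let $U$ be a model for $M$, let $N$ be a bounded complex of finitely generated $B$-modules, and put $X=U\otimes_BN$. Then $H(X)$ is finitely generated over $S$, and
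\[
H^n(X)\cong\Ext^n_B(M,N),\qquad H^{-n}(\Gamma X)\cong\Tor_n^B(M^*,N).
\]
\end{lemma}

\begin{proof}
The $S$-module $X$ is finitely generated, so $H(X)$ is too. Each $U^n$ is finite free over $B$. Hence $U\cong\Hom_B(F,B)\simeq M^*$ and $X\cong\Hom_B(F,N)$. This gives the first isomorphism.

Each $\chi_i$ acts nilpotently on the bounded module $H(U)$. Therefore $\check C^p\otimes_SU$ is acyclic for $p>0$, and $\Gamma U\to U$ is a quasi-isomorphism. By \eqref{top}, the complex $P=(I\otimes_SU)[-c]$ is isomorphic to $M^*$ in the derived category of $B$. It consists of free $B$-modules and vanishes in large cohomological degrees, so it computes derived tensor products. Using \eqref{top} again,
\[
M^*\otimes_B^{\mathbf L}N\simeq P\otimes_BN=(I\otimes_SX)[-c]\simeq\Gamma X.\qedhere
\]
\end{proof}

Models are supplied by the construction of Shamash and Eisenbud \cite{Sh}, \cite[Theorems 7.1 and 7.2]{Ei}, which we recall. Let $G$ be a free resolution of a module $L$ over a ring $A$, and let $f_1,\dots,f_c\in A$ annihilate $L$. There are $A$-linear endomorphisms $s_\alpha$ of $G$, for $\alpha\in\mathbb N^c$, of homological degree $2|\alpha|-1$, such that $s_0$ is the differential and
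\begin{equation}\label{homotopies}
\Bigl(\sum_\alpha t^\alpha s_\alpha\Bigr)^2=\sum_if_it_i
\end{equation}
for commuting indeterminates $t_i$. For graded data the $s_\alpha$ can be chosen homogeneous.

Suppose further that $A$ is local, that $f=f_1,\dots,f_c$ is a regular sequence, and that $B=A/(f)$. Let $S^\vee$ be the graded $B$-dual of $S$. Then $S^\vee\otimes_AG$, with differential $\sum\chi^\alpha\otimes s_\alpha$, is a $B$-free resolution of $L$. If $G$ has finite total rank, the $B$-dual of this resolution is a model for $L$. Indeed, it is finite free over $S$, and its cohomology is bounded because
\begin{equation}\label{Adual}
\RHom_B(-,B)\simeq\RHom_A(-,A)[c].
\end{equation}
Formula \eqref{Adual} and flat base change also show that $(-)^*$ preserves finiteness of CI-dimension.

We will use two reductions for an object $M$ of finite CI-dimension.

\smallskip
\emph{Base change.} Take $B\to B'=A/(f)$ as in the definition. Localize $B'$ at a minimal prime of $\m B'$, and $A$ at its preimage. Then $B'/\m B'$ has finite length. The functor $-\otimes_BB'$ commutes with $\Ext$, $\Tor$ and $(-)^*$ on $\Db(B)$. It preserves Betti numbers and multiplies all lengths by $\ell(B'/\m B')$. So we may assume that $B=A/(f)$ and that $M$ is perfect over $A$.

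\smallskip
\emph{Truncation.} Let $F$ be a resolution of $M$ by finite free $B$-modules. For large $j$ we have $F_{\ge j}\simeq L[j]$ for a module $L$. The subcomplex $F_{<j}$ is perfect over $B$, hence over $A$. So $L$ has finite projective dimension over $A$. Since $F_{<j}$ and its dual are perfect over $B$, replacing $M$ by $L[j]$ changes neither $\Ext^n_B(M,N)$ nor $\Tor^B_n(M^*,N)$ for $n\gg0$.

\begin{proof}[Proof of Theorem \ref{B}]
After the two reductions, $M$ is a shift of a module of finite projective dimension over $A$. So it has a model $U$. Represent $N$ by a bounded complex of finitely generated modules. Now apply Lemma~\ref{model} and Proposition~\ref{core} to $X=U\otimes_BN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Since $B$ is Gorenstein, $(-)^*$ is a duality on $\Db(B)$. Replacing $(M,N)$ by $(N^*,M^*)$ therefore changes neither $\Ext_B(M,N)$ nor $\Ext_B(N,M)$. So we may assume that $M$ has finite CI-dimension.

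Biduality and adjunction give
\[
\RHom_B(N,M)\simeq\RHom_B(M^*\otimes^{\mathbf L}_BN,B).
\]
Hence there is a spectral sequence
\[
\Ext_B^p(\Tor_j^B(M^*,N),B)\ \Longrightarrow\ \Ext_B^{p+j}(N,M),\qquad0\le p\le d.
\]
By Theorem~\ref{B}, $\Tor_j^B(M^*,N)$ has finite length for $j\gg0$. For a module $Z$ of finite length, $\Ext_B^p(Z,B)$ vanishes for $p\ne d$ and has length $\ell Z$ for $p=d$. Thus
\[
\ell\Ext^{n+d}_B(N,M)=\ell\Tor^B_n(M^*,N)\qquad(n\gg0),
\]
and Theorem~\ref{B} gives the formula.

Finally compare coefficients of $n^{r-1}$. The top coefficient of $q_{N,M}$ on the parity class of $n+d$ equals that of $q_{M,N}$ on the class of $n+r$. This gives the remaining assertions.
\end{proof}

\begin{example}\label{swap}
Let $B=k[[x,y,w]]/(xy)$, $M=B/(x)$ and $N=B/(y,w)$. The resolution of $M$ by alternating multiplications by $x$ and $y$ shows that $\Ext^n_B(M,N)$ is $k$ for odd $n>0$ and $0$ for even $n$. Rees's lemma gives
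\[
\Ext_B^{n+1}(N,M)\cong\Ext^n_{B/(w)}(N,M/wM).
\]
The right side is computed in the same way, with $x$ and $y$ exchanged. So $\Ext^n_B(N,M)$ is $k$ for even $n>0$ and $0$ for odd $n$. Here $d=2$ and $r=1$, and the two top coefficients are interchanged.
\end{example}

\begin{example}\label{nonGor}
Let $B_0=k[u,v]/(u,v)^2$ and $B=B_0[x]/(x^2)$. Let $M=B_0$, and let $N$ be the complex $B_0^2\xrightarrow{(u\ v)}B_0$, with $x$ acting as zero on both. They are perfect over $A=B_0[[x]]$. For finite free $B_0$-complexes $P$ and $P'$ one has
\[
\RHom_B(P,P')\simeq\Hom_{B_0}(P,P')\otimes_k\RHom_{k[x]/(x^2)}(k,k).
\]
So $q_{M,N}=\ell H(N)=5$, whereas $q_{N,M}=\ell H(\Hom_{B_0}(N,B_0))=7$.
\end{example}

\section{Necessity of the conditions in Theorem \ref{A}}

For $q,q^*\in\cQ_r$ define the \emph{defect}
\begin{equation}\label{delta}
\delta(n)=q^*(n)-(-1)^{r-1}q(-n-r).
\end{equation}

\begin{lemma}\label{coeff}
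Conditions \textup{(A1)--(A4)} hold if and only if
\[
q\in(1+T)\cQ_r^>\qquad\text{and}\qquad\delta\in(1+T)\cQ_{r-1}^\ge.
\]
\end{lemma}

\begin{proof}
Put $z=n+r/2$. Let $e\ge1$, and write an element $u\in\cQ_e$ as
\[
u(n)=\sum_{j=0}^{e-1}\bigl(a_j'+(-1)^nb_j'\bigr)\frac{z^{e-1-j}}{(e-1-j)!},
\]
with $b_1'=0$ if $e=1$. Let $w=P_0(z)+(-1)^nP_1(z)\in\cQ_e$, and let $\gamma_i$ be the coefficient of $z^{e-1}/(e-1)!$ in the polynomial $P_i$. Then
\[
(1+T)w=\bigl(P_0(z+1)+P_0(z)\bigr)-(-1)^n\bigl(P_1(z+1)-P_1(z)\bigr).
\]
So $u=(1+T)w$ has a solution $w\in\cQ_e$ if and only if $b'_0=0$. In that case $\gamma_0=a_0'/2$. If $e\ge2$ then $\gamma_1=-b_1'$, and if $e=1$ then $\gamma_1$ is arbitrary. The top coefficients of $w$ are $(\gamma_0\pm\gamma_1)/(e-1)!$. Therefore
\[
u\in(1+T)\cQ_e^>\iff b_0'=0\ \text{ and }\ a_0'>2|b_1'|,
\]
and the same holds with $\ge$ in place of $>$.

For $u=q$ and $e=r$, the criterion reads $b_0=0$ and $a_0>2|b_1|$. The substitution $n\mapsto-n-r$ sends $z$ to $-z$, so
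\begin{equation}\label{deltaexp}
\delta(n)=\sum_{j=0}^{r-1}\Bigl(a_j^*-(-1)^ja_j+(-1)^n\bigl(b_j^*-(-1)^{r+j}b_j\bigr)\Bigr)\frac{z^{r-1-j}}{(r-1-j)!}.
\end{equation}
Given $b_0=0$, we have $\delta\in\cQ_{r-1}$ if and only if $a_0^*=a_0$ and $b_0^*=0$. For $r=1$ this finishes the proof. For $r\ge2$, the criterion with $u=\delta$ and $e=r-1$ gives exactly (A3) and (A4).
\end{proof}

The next lemma is the form in which we need the results of \cite{Av,AGP}. We include a proof for completeness.

\begin{lemma}\label{syz}
If $M$ has finite CI-dimension and complexity $r\ge1$, then $q_M\in(1+T)\cQ_r^>$.
\end{lemma}

\begin{proof}
By the reductions of Section~\ref{BC} and a shift, we may assume that $B=A/(f)$ and that $M$ is a module of finite projective dimension over $A$. After a further flat extension, we may assume that $k$ is infinite.

For a finitely generated $B$-module $L$, let $\rho(L)$ be the average of $\ell(L_\p)/\ell(B_\p)$ over the minimal primes $\p$ of $B$. The function $\rho$ is additive and $\rho(B)=1$. So the syzygies of $M$ satisfy
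\[
\beta_n(M)=\rho(\Omega^nM)+\rho(\Omega^{n+1}M).
\]
It follows that $\rho(\Omega^{n+2}M)-\rho(\Omega^nM)=\beta_{n+1}(M)-\beta_n(M)$ and that $0\le\rho(\Omega^nM)\le\beta_n(M)$. Thus $\rho(\Omega^nM)$ agrees for $n\gg0$ with some $\sigma_M\in\cQ_r$, and $q_M=(1+T)\sigma_M$. We prove $\sigma_M\in\cQ_r^>$ by induction on $r$.

For $r=1$ it suffices to show that $\rho(L)>0$ for $L=\Omega^nM$ with $n\ge1$. Let $\p$ be minimal in the support of $L\neq0$. Since $L$ embeds in a free module, $B_\p$ has depth zero. The module $L_\p$ is nonzero, of finite length, and of finite projective dimension over the corresponding localization of $A$. By the intersection theorem \cite{Ro}, a local ring with such a module is Cohen--Macaulay. Hence $B_\p$ is Cohen--Macaulay of depth zero. So $\p$ is a minimal prime of $B$, and $\rho(L)>0$.

Let $r\ge2$. As in \cite{Ei}, a general linear form in the $\chi_i$ acts injectively in high degrees on the finitely generated $k[\chi_1,\dots,\chi_c]$-module $\Ext_B(M,k)$. This action is induced by a chain map of degree $-2$ on the Shamash--Eisenbud resolution, hence by one on the minimal resolution $F$ of $M$. By Nakayama's lemma, its components $F_{n+2}\to F_n$ are surjective for all $n\ge n_0$, for some $n_0$. Their kernels form a minimal free resolution of
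\[
M'=\ker(\Omega^{n_0+2}M\to\Omega^{n_0}M).
\]
This module has finite projective dimension over $A$ and complexity $r-1$. By additivity,
\[
\sigma_{M'}(n)=\sigma_M(n+n_0+2)-\sigma_M(n+n_0).
\]
So the top coefficients of $\sigma_{M'}\in\cQ_{r-1}$ are, in some order, $2(r-1)$ times those of $\sigma_M$. They are positive by induction.
\end{proof}

Lemma~\ref{syz}, formula \eqref{recip} and Lemma~\ref{coeff} prove (i)$\Rightarrow$(iii) in Theorem~\ref{A}. The implication (ii)$\Rightarrow$(i) is trivial.

\section{Realization}

We now prove (iii)$\Rightarrow$(ii). If $r=1$, then $q=q^*$ is a positive constant, and a direct sum of copies of $k$ over $k[x]/(x^2)$ suffices. So assume $r\ge2$, and put
\[
A=k[[x_1,\dots,x_r]],\qquad R=k[\chi_1,\dots,\chi_r],
\]
with $\deg x_i=0$ and $\deg\chi_i=2$.

Let $X$ be a dg $R$-module with finitely generated cohomology. Write $q_X$ and $q_X^*$ for the quasi-polynomials that give $\dim_kH^n(X)$ and $\dim_kH^{-n}(\Gamma X)$ for $n\gg0$. Write $\delta_X$ for their defect \eqref{delta}. These are invariant under quasi-isomorphism and additive on direct sums. Proposition~\ref{core} with $v=0$ gives the following rule for $E=H(X)$:
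\begin{equation}\label{rule}
\begin{gathered}
\text{if $h^p_E=0$ for all $p\le r-2$, then}\\
\delta_X=(1+T)\tau\quad\text{with}\quad\tau(n)=h_E^{r-1}(1-r-n).
\end{gathered}
\end{equation}

\subsection*{Step 1: modules from Koszul complexes}
Call a finitely generated graded $A[\chi_1,\dots,\chi_r]$-module $L$ \emph{admissible} if it is killed by a power of $(x_1,\dots,x_r)$. Let $K(L)$ be the Koszul complex on $x_1,\dots,x_r$ with coefficients in $L$. We regard it as a dg $R$-module, with $\Lambda^i(k^r)\otimes_kL^j$ in degree $j-i$.

\begin{lemma}\label{realize}
If $L$ is admissible, then for all large $s$ there is a finitely generated module $M$ over $B=A/(x_1^s,\dots,x_r^s)$ with $q_M=q_{K(L)}$ and $q_{M^*}=q^*_{K(L)}$.
\end{lemma}

\begin{proof}
Take $s\ge2$ with $x_i^{s-1}L=0$ for all $i$, and put $f_i=x_i^s$. Let $G$ be a finite graded free resolution of $L$ over the regular ring $A[\chi_1,\dots,\chi_r]$. Choose homogeneous maps $s_\alpha$ as in \eqref{homotopies} for the sequence $x_1^{s-1},\dots,x_r^{s-1}$. Grade $G$ by internal degree minus homological degree, and substitute $t_i=x_i\chi_i$. Then
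\[
D=\sum_\alpha x^\alpha\chi^\alpha s_\alpha\quad\text{has degree $1$, and}\quad D^2=\sum_if_i\chi_i.
\]
So $U=(G/(f)G,D)$ is a dg module over $S=B[\chi_1,\dots,\chi_r]$. It is finite free as a graded module.

We claim that each $\chi_i$ kills $H(U)$. Suppose that $Dy=\sum f_iy_i$ in $G$. Applying $D$ gives $\sum f_i(\chi_iy-Dy_i)=0$. Since $f$ is a $G$-regular sequence, $\chi_iy-Dy_i\in(f)G$ for every $i$. This proves the claim. As $H(U)$ is finitely generated over $S$, it is bounded.

The ring $B$ is self-injective, so $F=\Hom_B(U,B)$ also has bounded homology. Thus $F\in\Db(B)$, and $U$ is a model for $F$. Modulo $(x_1,\dots,x_r)$ we have $D\equiv s_0$. Hence there are quasi-isomorphisms of dg $R$-modules
\[
U\otimes_Bk=(G,s_0)\otimes_Ak\ \xleftarrow{\ \simeq\ }\ (G,s_0)\otimes_A\operatorname{Kos}(x;A)\ \xrightarrow{\ \simeq\ }\ K(L).
\]
By Lemma~\ref{model}, $q_F=q_{K(L)}$ and $q_{F^*}=q^*_{K(L)}$.

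It remains to replace $F$ by a module. For large $j$, the complex $F_{\ge j}$ resolves $C=\coker(F_{j+1}\to F_j)$. Splice it with the first $j$ terms of a minimal injective resolution of $C$, which are finite free modules. The result is a free resolution of a module $M$ that agrees with $F$ in degrees $\ge j$. By the truncation argument of Section~\ref{BC}, $q_M=q_F$ and $q_{M^*}=q_{F^*}$.
\end{proof}

Let $\cC$ be the set of positive rational multiples of the pairs $(q_{K(L)},\delta_{K(L)})$ with $L$ admissible. Direct sums show that $\cC$ is closed under addition. Shifting the grading of $L$ shows that $(q,\delta)\in\cC$ implies $(T^aq,T^{-a}\delta)\in\cC$ for all $a\in\mathbb Z$. By Lemmas~\ref{coeff} and~\ref{realize}, it suffices to prove that
\begin{equation}\label{goal}
\bigl((1+T)\sigma,(1+T)\tau\bigr)\in\cC\qquad\text{for all }\sigma\in\cQ_r^>,\ \tau\in\cQ^\ge_{r-1}.
\end{equation}

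\subsection*{Step 2: defect zero}

\begin{lemma}\label{bundles}
For each $h\in\cQ_r^>$ there is a finitely generated graded $R$-module $E$ such that $h_E$ is a positive multiple of $h$ and $h_E^p=0$ for all $p<r$.
\end{lemma}

\begin{proof}
As in \cite{ES}, let $\pi\colon(\mathbb P^1)^{r-1}\to\mathbb P^{r-1}$ be multiplication of binary linear forms. It is finite and flat, and $\pi^*\mathcal O(1)=\mathcal O(1,\dots,1)$. So for $w\in\mathbb Z^{r-1}$, the sheaf $\pi_*\mathcal O(w_1-1,\dots,w_{r-1}-1)$ is a vector bundle with Hilbert polynomial
\[
P_w(j)=\prod_{i=1}^{r-1}(j+w_i).
\]

We claim that the convex hull of the $P_w$ is the whole affine space of real monic polynomials of degree $r-1$. If not, it lies in a closed half-space, so some nonconstant affine function is nonnegative on all $P_w$. The value of this function at $P_w$ is $\lambda_0+\sum_{i\ge1}\lambda_ie_i(w)$, where the $e_i$ are the elementary symmetric polynomials. This expression has degree at most one in each $w_i$ and is bounded below on $\mathbb Z^{r-1}$. So it is constant, and $\lambda_i=0$ for all $i\ge1$. This is a contradiction.

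A rational point in the convex hull of rational points is a rational convex combination of them. Taking direct sums, every rational polynomial of degree $r-1$ with positive leading coefficient has a positive multiple that is the Hilbert polynomial of a vector bundle.

Choose bundles $\mathcal E_0$ and $\mathcal E_1$ with Hilbert polynomials $m\,h(2j)$ and $m\,h(2j+1)$, for a common integer $m>0$. Put $E^{2j+i}=H^0(\mathcal E_i(j))$ for $j\ge0$ and $i=0,1$. Then $h_E=mh$. By Serre duality and Serre vanishing, $H^{p-1}(\mathcal E_i(j))=0$ for $p<r$ and $j\ll0$. Hence $h^p_E=0$ for $p<r$.
\end{proof}

\begin{lemma}\label{zero}
For each $\sigma\in\cQ_r^>$, the pair $((1+T)\sigma,0)$ lies in $\cC$.
\end{lemma}

\begin{proof}
By \cite[Theorem 0.1]{ES}, for any integers $0=d_0<d_1<\dots<d_r$ there is a nonzero graded $k[x_1,\dots,x_r]$-module $L_0$ of finite length whose minimal resolution is pure with these degrees. Its Betti numbers $\beta_i$ satisfy the Herzog--K\"uhl formula \cite{HK}:
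\[
\frac{\beta_i}{\beta_0}=\prod_{j\ne0,i}\frac{d_j}{|d_j-d_i|}\qquad(i\ge1).
\]
Take the degrees $(0,1,2t,3t,\dots,rt)$. For $i\ge2$, the factor with $j=1$ is $1/(it-1)$, and the other factors do not depend on $t$. So $\beta_i/\beta_0\to0$ as $t\to\infty$.

Let $\rho_i$ be the rank of the $i$th differential of the resolution, and put $P=\sum_{i\ge1}\rho_iT^{i-1}$. Then $\sum_i\beta_iT^i=(1+T)P$. Since $\rho_1=\beta_0$ and $\rho_i\le\beta_i$, the operator $P/\beta_0$ on the finite-dimensional space $\cQ_r$ tends to the identity as $t\to\infty$. The set $\cQ_r^>$ is open. So for large $t$, the operator $P$ is invertible and $h=P^{-1}\sigma$ lies in $\cQ_r^>$.

Take $E$ from Lemma~\ref{bundles}, with $h_E=mh$. Put $L=L_0\otimes_kE$, with $L_0$ placed in degree zero. Then
\[
H(K(L))\cong\bigoplus_iE(i)^{\beta_i}.
\]
Hence $q_{K(L)}=(1+T)Ph_E=m(1+T)\sigma$. By \eqref{rule}, $\delta_{K(L)}=0$.
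\end{proof}

\subsection*{Step 3: arbitrary defects with small leading term}
Say that $\tau\in\cQ_{r-1}$ has \emph{cost at most $\kappa$} if there is a pair $(q,(1+T)\tau)\in\cC$ in which both top coefficients of $q\in\cQ_r$ are at most $\kappa$. Bounds on cost add under sums, scale under positive rational multiples, and are unchanged by $T^{\pm1}$.

Call $\tau$ \emph{negligible} if it has cost at most $\varepsilon$ for every $\varepsilon>0$. The negligible elements include $0$. They are closed under sums, positive rational multiples and $T^{\pm1}$. We will show that every element of $\cQ^\ge_{r-1}$ is negligible.

\begin{lemma}\label{cone}
Let $\phi\colon V\to V'$ be a map of degree zero between graded free $R$-modules of rank at most two, and let $C_\phi$ be its mapping cone. There is an admissible $L$ such that $\delta_{K(L)}=\delta_{C_\phi}$ and the top coefficients of $q_{K(L)}$ are at most $\kappa_r=2^r(2r+2)$.
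\end{lemma}

\begin{proof}
Put $Z=V_1\oplus\dots\oplus V_{r-1}\oplus V'$, where each $V_i$ is a copy of $V$. Put $L=V\oplus Z$. Let every $x_i$ kill $Z$. For $i<r$, let $x_i$ map $V$ identically onto $V_i$. Let $x_r$ map $V$ to $V'$ by $\phi$. All products $x_ix_j$ act as zero, so this defines an admissible module.

Write $\Lambda^j=\Lambda^j(k^r)$. Then $K(L)$ is the direct sum of the two-term complexes
\[
\Lambda^j\otimes_kV\longrightarrow\Lambda^{j-1}\otimes_kZ,\qquad0\le j\le r+1.
\]
For $j=0$ this is the free module $V$. For $j=1$ the map is $\mathrm{id}_{V^{r-1}}\oplus\phi$.

Let $j\ge2$. The component of the map into $\Lambda^{j-1}\otimes_k(V_1\oplus\dots\oplus V_{r-1})$ is $\iota\otimes\mathrm{id}_V$. Here $\iota\colon\Lambda^j\to(\Lambda^{j-1})^{r-1}$ consists of the contractions with the first $r-1$ coordinate functions. The common kernel of these contractions on the exterior algebra is spanned by $1$ and the last basis vector. So $\iota$ is injective. Thus the map is a split injection of $R$-modules, and its cokernel is graded free.

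It follows that $K(L)$ is quasi-isomorphic to the direct sum of $C_\phi$ and a graded free module with zero differential. The latter has defect zero by \eqref{rule}. Finally, $K(L)$ is free over $R$ of rank at most $\kappa_r$, and the top coefficients of $h_R$ are at most $1$. This gives the bound on $q_{K(L)}$.
\end{proof}

For $e\in\{1,2\}$ with $e<r$, and for $m\ge1$, let $J_e=(\chi_1^m,\dots,\chi_e^m)$. The ring $R/J_e$ is Cohen--Macaulay of dimension $r-e$. Define
\[
\tau_{e,m}(n)=h^{r-e}_{R/J_e}(1-r-n)=(-1)^{r-e-1}h_{R/J_e}(1-r-n),
\]
where the second equality is (L3). Let $\mathbf 1$ be the indicator function of the integers congruent to $r-1$ modulo $2$. The ring $R/J_e$ lives in even degrees and has multiplicity $m^e$. Hence
\begin{equation}\label{lead}
\tau_{e,m}\equiv\gamma_e\,m^e\,n^{r-e-1}\,\mathbf 1\pmod{\cQ_{r-e-1}},
\end{equation}
where $\gamma_e>0$ is rational and independent of $m$.

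\begin{lemma}\label{three}
For every $m\ge1$, the element $\tau_{1,m}$ has cost at most $\kappa_r$. If $r\ge3$, so do both $\tau_{2,m}$ and $-\tau_{2,m}$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{cone} to three maps.

First let $\phi=\chi_1^m\colon R(-2m)\to R$. Then $C_\phi\simeq R/J_1$, and \eqref{rule} gives $\delta_{C_\phi}=(1+T)\tau_{1,m}$.

Next let $r\ge3$, and let $\phi\colon R(-4m)\to R(-2m)^2$ be the Koszul relation on $\chi_1^m,\chi_2^m$. Then $C_\phi\simeq J_2$. For $p<r$ we have $H^p_\chi(J_2)\cong H_\chi^{p-1}(R/J_2)$. So \eqref{rule} gives $\delta_{C_\phi}=(1+T)\tau_{2,m}$.

Finally let $\phi=(\chi_1^m\ \ \chi_2^m)\colon V=R(-2m)^2\to R$, and put $u=h_{R/J_2}$. Counting the cokernel and the kernel of $\phi$ gives
\[
q_{C_\phi}(j)=u(j)+(h_V-h_R+u)(j+1).
\]
Multiplication by $\chi_1^m$ is surjective on $I=H^r_\chi(R)$, so $I\otimes_R\phi$ is surjective. Put $j=-n-r$. By \eqref{top}, $H^{-n}(\Gamma C_\phi)$ is the component of degree $j+1$ of $\ker(I\otimes_R\phi)$. Applying (L3) to the free modules $V$ and $R$, we obtain
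\[
q^*_{C_\phi}(n)=(-1)^{r-1}(h_V-h_R)(j+1).
\]
Therefore
\[
\delta_{C_\phi}(n)=-(-1)^{r-1}\bigl(u(j+1)+u(j)\bigr)=-\tau_{2,m}(n)-\tau_{2,m}(n+1).\qedhere
\]
\end{proof}

\begin{lemma}\label{negl}
Every $\tau\in\cQ_{r-1}^\ge$ is negligible.
\end{lemma}

\begin{proof}
We first show by induction that all elements of $\cQ_j$ are negligible, for $0\le j\le r-2$. This is clear for $j=0$. Assume it for some $j\le r-3$, and put
\[
\eta_m=m^{-2}(T^2-1)^{r-3-j}\tau_{2,m}.
\]
Then $m^2\eta_m$ is a sum of $2^{r-3-j}$ terms of the form $\pm T^a\tau_{2,m}$. By Lemma~\ref{three}, both $\eta_m$ and $-\eta_m$ have cost at most $2^r\kappa_r/m^2$. By \eqref{lead},
\[
\eta_m\equiv\gamma\,n^j\,\mathbf 1\pmod{\cQ_j},
\]
with $\gamma>0$ rational and independent of $m$. By induction, $\pm\gamma n^j\mathbf 1$ have cost at most $2^r\kappa_r/m^2+\varepsilon$, for all $m$ and all $\varepsilon>0$. So they are negligible. Every element of $\cQ_{j+1}$ is the sum of an element of $\cQ_j$ and a nonnegative rational combination of $\pm n^j\mathbf 1$ and $\pm T(n^j\mathbf 1)$. This completes the induction.

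Now $\tau_{1,m}/m$ has cost at most $\kappa_r/m$. It is congruent to $\gamma_1n^{r-2}\mathbf 1$ modulo $\cQ_{r-2}$. So $n^{r-2}\mathbf 1$ is negligible. Every element of $\cQ^\ge_{r-1}$ is the sum of an element of $\cQ_{r-2}$ and a nonnegative rational combination of $n^{r-2}\mathbf 1$ and $T(n^{r-2}\mathbf 1)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{A}]
We prove \eqref{goal}. Let $\sigma\in\cQ_r^>$ and $\tau\in\cQ_{r-1}^\ge$. By Lemma~\ref{negl}, there is a pair $(q_1,(1+T)\tau)\in\cC$ in which the top coefficients of $q_1$ are smaller than both top coefficients of $\sigma$.

By Lemma~\ref{realize}, $q_1$ is a positive multiple of the Betti quasi-polynomial of a module of complexity at most $r$ over a complete intersection. So Lemma~\ref{syz} gives $q_1=(1+T)\sigma_1$ with $\sigma_1\in\cQ_r^\ge$. (If $q_1=0$, take $\sigma_1=0$.) Each top coefficient of $q_1$ is the sum of the two top coefficients of $\sigma_1$. Hence $\sigma-\sigma_1\in\cQ_r^>$.

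By Lemma~\ref{zero}, $((1+T)(\sigma-\sigma_1),0)\in\cC$. Adding this pair to $(q_1,(1+T)\tau)$ proves \eqref{goal}.
\end{proof}

\section{The size of the defect}\label{defect}

Let $B=A/(f_1,\dots,f_c)$ with $f$ a regular sequence. Let $M$ be a finitely generated $B$-module of finite projective dimension over $A$ and of complexity $r\ge1$. Put $R=k[\chi_1,\dots,\chi_c]$.

As in \cite[1.4]{BMP}, choose a finite $A$-free resolution of $M$ that is a dg module over the Koszul complex on $f$. The action of the Koszul variables gives a system \eqref{homotopies} with $s_\alpha=0$ for $|\alpha|\ge2$. Let $U$ be the resulting model, and put
\[
X=U\otimes_Bk,\qquad E=H(X)=\Ext_B(M,k).
\]
The \emph{cohomological jump loci} of \cite{BMP} are the closed sets of homogeneous primes of $R$
\[
\mathrm V^i(M)=\{\p:\rank_{\kappa(\p)}H(X\otimes_R\kappa(\p))\ge i\},
\]
where $\kappa(\p)$ is the graded residue field. Let $a_j,b_j$ and $a_j^*,b_j^*$ be the coefficients of $q_M$ and $q_{M^*}$ in \eqref{expand}.

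\begin{proposition}
\leavevmode
\begin{enumerate}
\item Let $r\ge2$, and let $E'\subseteq E$ be the largest submodule of dimension less than $r$. Then
\[
a_1+a_1^*=(r-2)!\,\lim_{n\to\infty}\frac{h_{E'}(n)+h_{E'}(n+1)}{n^{r-2}}.
\]
So $a_1^*=-a_1$ if and only if $E$ has no associated prime of dimension $r-1$.
\item Suppose that $r=c$. Let $\mathrm V$ be the largest jump locus of $M$ that is not the whole spectrum. Let $v$ be the dimension of the corresponding affine cone, with $v=0$ if $\mathrm V$ is empty. Then \eqref{recip} holds with $\tau\in\cQ_v$. Consequently
\[
a_j^*=(-1)^ja_j\quad(j<r-v),\qquad b_j^*=(-1)^{r+j}b_j\quad(j\le r-v).
\]
If $v=0$, then $q_{M^*}(n)=(-1)^{r-1}q_M(-n-r)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By \eqref{deltaexp}, $(a_1+a_1^*)/(r-2)!$ is the sum of the top coefficients of $\tau\in\cQ_{r-1}$. All associated primes of $E/E'$ have dimension $r$. So (L1) shows that $h_{E/E'}^{r-2}$ and $h_{E/E'}^{r-1}$ lie in $\cQ_{r-2}$. The long exact sequence of local cohomology, followed by (L1)--(L3) for $E'$, gives
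\[
h_E^{r-1}\equiv h_{E'}^{r-1}\equiv(-1)^rh_{E'}\pmod{\cQ_{r-2}}.
\]
Then \eqref{tau} gives
\[
\tau(n)\equiv(-1)^rh_{E'}(1-r-n)\equiv h_{E'}(n+r-1)\pmod{\cQ_{r-2}}.
\]
The formula follows. The limit vanishes exactly when $\dim E'<r-1$.

(2) Let $\partial$ be the differential of $X$. The rank of $H(X\otimes_R\kappa(\p))$ is
\[
\rank_RX-2\rank(\partial\otimes_R\kappa(\p)).
\]
So for $\p\notin\mathrm V$, the matrix $\partial$ has its generic rank at $\p$. Then $\coker\partial$ is free at $\p$. Hence so is $\operatorname{im}\partial$, and so is the kernel $E$ of the surjection $\coker\partial\to\operatorname{im}\partial$ induced by $\partial$.

It follows that $\Ext_R^{r-p}(E,R)$ is supported on $\mathrm V$ for $p<r$. By local duality \eqref{dual}, $h_E^p\in\cQ_v$ for all $p<r$. So $\tau\in\cQ_v$ by \eqref{tau}. The polynomial part of $(1+T)\tau$ then has degree less than $v$, and its coefficient of $(-1)^n$ has no terms of degree $\ge v-1$. Comparing with \eqref{deltaexp} gives the stated equations.
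\end{proof}

\end{document}
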